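# A short proof of Poisson–Dirichlet statistics for the Riemann zeta function near the critical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ouimet recently proved that the Gibbs measure of $\log|\zeta|$ on a random interval of length $2(\log T)^\theta$, slightly to the right of the critical line, satisfies the Ghirlanda–Guerra identities and has Poisson–Dirichlet overlap statistics when $\theta>0$. We give a short, self-contained and unconditional proof. Its main step approximates the reciprocal of the partition function by a short polynomial in the prime phases. The proof treats all temperatures together. It also works for every $\theta>-1$, which settles Ouimet's conjecture for bounded and shrinking intervals.

## 1. Introduction

### The theorem

Let $\tau$ be uniform on $[T,2T]$, with probability $\mathbb P_\tau$ and expectation $\mathbb E_\tau$. Put $t=\log\log T$. All limits are as $T\to\infty$. Fix $\theta>-1$ and $\beta>0$, and set
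$$I=[-e^{\theta t},e^{\theta t}],\qquad q_0=\max(0,-\theta),\qquad \beta_c=2\sqrt{1+\max(0,\theta)},\qquad \alpha=\min(1,\beta_c/\beta).$$
Let $\sigma=\frac12+\eta$ and $X\ge2$ depend on $T$, and assume that
$$\frac{\log T}{t^3\log X}\to\infty,\qquad \frac{\eta\log X}{t}\to\infty,\qquad \kappa:=\log(\eta\log T)=o(t).\tag{H}$$
For large $T$ this gives $e^{1/\eta}\le X\le T$ and $\kappa\ge\log t$. The zeta field and the Euler field on $I$ are
$$U(h)=\log|\zeta(\sigma+i\tau+ih)|,\qquad V(h)=\operatorname{Re}Q(\sigma+i\tau+ih),\qquad\text{where } Q(z)=\sum_{p^j\le X}\frac{p^{-jz}}{j}.$$

For $F=U$ or $F=V$, the *Gibbs measure* is the probability measure on $I$ with density proportional to $e^{\beta F}$. We write $\langle\cdot\rangle$ for the average over independent samples $h_1,h_2,\dots$ from it. The *overlap* is
$$\rho(h,h')=\frac{\mathbb E_\tau F(h)F(h')}{\sqrt{\mathbb E_\tau F(h)^2\;\mathbb E_\tau F(h')^2}},\qquad \rho_{ij}=\rho(h_i,h_j).$$
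Let $q(h,h')$ be the point of $[q_0,1]$ nearest to $t^{-1}\log(1/|h-h'|)$, with $q(h,h)=1$.

Define a random partition $\Pi_\alpha$ of $\{1,\dots,n\}$ as follows. If $\alpha=1$, it consists of singletons. If $\alpha<1$, let $(w_j)$ be a Poisson process on $(0,\infty)$ of intensity $\alpha w^{-1-\alpha}dw$. Sample $n$ labels independently from the Poisson–Dirichlet weights $w_j/\sum_l w_l$, and group the indices with equal labels.

**Theorem.** *Assume* (H). *Fix $\theta>-1$, $\beta>0$ and $n\ge1$. The following hold for both $F=U$ and $F=V$.*

**(a)** *Under $\mathbb E_\tau\langle\cdot\rangle$, the law of $\rho_{12}$ converges to $\alpha\delta_{q_0}+(1-\alpha)\delta_1$.*

**(b)** *For $1\le i\le n$, uniformly over measurable $\Psi=\Psi(h_1,\dots,h_n)$ with $|\Psi|\le1$,*
$$n\,\mathbb E_\tau\langle\Psi\rho_{i,n+1}\rangle=\mathbb E_\tau\langle\rho_{12}\rangle\,\mathbb E_\tau\langle\Psi\rangle+\sum_{l\le n,\ l\ne i}\mathbb E_\tau\langle\Psi\rho_{il}\rangle+o(1).$$

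**(c)** *Under $\mathbb E_\tau\langle\cdot\rangle$, the array $(\rho_{ij})_{i,j\le n}$ converges in law to the array whose entry is $1$ if $i,j$ lie in the same block of $\Pi_\alpha$, and $q_0$ otherwise.*

**(d)** *Uniformly on $I^2$, $\rho=q+O(\kappa/t)$. Hence $\rho_{12}\ge\min(\rho_{13},\rho_{23})-O(\kappa/t)$ for all positions. The expected total variation distance between the $n$-fold products of the two Gibbs measures tends to $0$.*

### Previous results

For a model with independent prime phases on a bounded interval, Arguin and Tai [AT] found the two-overlap law and conjectured it for $\zeta$. Ouimet [O0] then proved the Ghirlanda–Guerra identities and the Poisson–Dirichlet law for that model. In [O1] he extended these results to the full random Euler product, the *Haar model*, for all $\theta>-1$.

For $\zeta$ itself, the only previous proof I know is Ouimet's [O2]. It assumes
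$$T^{1/t^{\Phi}}\le X\le T^{1/t^{\phi}},\qquad 0<\eta\ll t^\Phi/\log T,\qquad \eta\log X/t\to\infty,$$
with $\phi>7/2$ and $\Phi>\phi+1$. These conditions imply (H) with $\kappa=O(\log t)$. Under them, [O2] proves (a)–(c) for $\theta>0$ (Theorems 2.1, 2.2 and 2.5) and proves (d) (Proposition 2.3, Theorems 2.6 and 3.2). It leaves (a)–(c) for $-1<\theta\le0$ as Conjecture 2.7.

That proof has more than thirty auxiliary statements. It uses local limit theorems at extreme heights, estimates conditioned on several high points, a separate analysis of each temperature regime, and a zero-density theorem. It also imports [O1], which computes a perturbed free energy by comparison with Gaussian forests.

### What is new

The Theorem contains all the main results of [O2], proves its Conjecture 2.7, and allows any $\phi>3$. No result of [O1] or [O2] is used. There are three simplifications.

1. **Transfer to independent phases (§3).** One argument works for all $\beta$ and $\theta$. It needs no information about high points beyond the crude bound $\max V=O(t)$.
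2. **From $\zeta$ to the Euler field (§4).** We compare $\zeta$ with $e^Q$ instead of $\log\zeta$ with $Q$. One mean-square estimate replaces the zero-density theorem, the smoothing and the contour shift.
3. **The Haar model (§5).** Hölder's and Jensen's inequalities replace the Gaussian comparison and the perturbed free energy.

The theorem does not reach $\sigma=\frac12$. We also do not recover the fine local estimates of [O2], which have other applications [O3].

### Standard tools

Besides Mertens' estimates and the Mecke formula for Poisson processes, we use the following facts.

**(T1)** For $\frac12\le\operatorname{Re}z\le1$ and $T/2\le\operatorname{Im}z\le3T$, we have $\zeta(z)=\sum_{r\le T}r^{-z}+O(T^{-1/2})$ [T, Theorem 4.11].

**(T2)** For any coefficients, $\mathbb E_\tau|\sum_{r\le T}c_rr^{-i\tau}|^2\ll\sum|c_r|^2$ [MV].

**(T3)** In the range of (T1), $\log|\zeta(z)|=\sum_\varrho\log|z-\varrho|+O(\log T)$. The sum is over the $O(\log T)$ zeros with $|\operatorname{Im}(z-\varrho)|\le1$ [T, Theorems 9.2 and 9.6(B)].

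**(T4)** Let $0<\delta\le1$. For $|y|\le1$, the pole at $1$ gives $|\zeta(1+\delta+iy)|\asymp1/(\delta+|y|)$. For $|y|\ge1$, we have $|\zeta(1+\delta+iy)|^{\pm1}\ll\log(2+|y|)$ [T, Theorem 3.5 and (3.11.8)].

**(T5)** Let $f$ be a function of independent variables that changes by at most $c_j$ when only the $j$th variable changes. Then $\log\mathbb Ee^{xf}\le x\,\mathbb Ef+x^2\sum c_j^2/8$ for real $x$ [M].

**(T6)** Let $P$ be a real trigonometric polynomial on $(\mathbb R/2\pi\mathbb Z)^d$ whose frequencies $k$ satisfy $|k|^2=\sum k_j^2\le D$. Then $\|P\|_4\le3^{D/2}\|P\|_2$ for Haar probability measure. This is hypercontractivity: the multiplier $3^{-|k|^2/2}$ is a contraction from $L^2$ to $L^4$ on the circle [W], and hence on products of circles.

Constants $C$ may change from line to line and depend on fixed parameters, but not on $T$. A quantity is *negligible* if it is $O(e^{-Bt})$ for every fixed $B$. Let $\mu$ be the uniform probability measure on $I$. Every real $f\in C^1(I)$ satisfies
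$$\max_I f\le\int f\,d\mu+\int_I|f'(h)|\,dh.\tag{1}$$

## 2. Two laws on a torus

Consider the torus of phases $\omega=(\omega_p)_{p\le X}$, with $\omega_p\in\mathbb R/2\pi\mathbb Z$. It carries two laws. The first is Haar measure, with expectation $\mathbb E$. The second is the law of $(\tau\log p)_p$, with expectation $\mathbb E_\tau$.

Put $D=\lfloor(t^3\log T/\log X)^{1/2}\rfloor$. By (H),
$$D/t^3\to\infty,\qquad X^D=T^{o(1)}.$$
The *length* of a trigonometric polynomial $P=\sum_k\widehat P(k)e^{ik\cdot\omega}$ is the largest value of $\prod_pp^{|k_p|}$ among its frequencies. Length is submultiplicative. Call $P$ *short* if its length is at most $N=X^{4D}$. For large $T$, every short $P$ satisfies
$$|\mathbb E_\tau P-\mathbb EP|\le T^{-1/2}\,\mathbb E|P|.\tag{2}$$
Indeed, a nonzero frequency $k$ corresponds to a reduced fraction $r/r'\ne1$ with $r,r'\le N$. Thus $|\mathbb E_\tau e^{ik\cdot\omega}|\le2/(T|\log(r/r')|)\le2N/T$. There are at most $N^2$ frequencies, and $|\widehat P(k)|\le\mathbb E|P|$.

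A *linear form* is a function
$$Y=\sum_{p\le X}Y_p,\qquad Y_p=\operatorname{Re}\sum_{j\ge1:\ p^j\le X}a_{p,j}e^{ij\omega_p},\qquad |a_{p,j}|\le Kp^{-j/2},$$
where $K$ is independent of $T$. Its length is at most $X$. Under Haar measure the $Y_p$ are independent, centred and $O(p^{-1/2})$. Hence $\log\mathbb Ee^{Y_p}=\frac12\mathbb EY_p^2+O(p^{-3/2})$, and
$$\log\mathbb Ee^{Y}=\tfrac12\mathbb EY^2+O(1).\tag{3}$$
Since $\sum_{p\le X}1/p\ll t$, (T5) gives $\mathbb Ee^{xY}\le e^{Cx^2t}$ for all real $x$. The resulting moment bound, together with (2), gives
$$\|Y\|_{2m}\le C\sqrt{mt}\qquad\text{under both laws, for integers }1\le m\le2D.\tag{4}$$

Write $Y(h)$ for $Y$ evaluated at $(\omega_p+h\log p)_p$. Both $Y(h)$ and $Y'(h)/\log T$ are linear forms with the same $K$.

**Lemma 1.** *Under either law, $\max_I|Y(h)|$ has mean $O(t)$. For each $B$ there is an $A$ such that it exceeds $At$ with probability at most $e^{-Bt}$.*

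*Proof.* Let $m=\lceil t\rceil$. We have $|(Y^{2m})'|\le2m\log T\,\big(Y^{2m}+(Y'/\log T)^{2m}\big)$. By (1) and (4), the mean of $\max_IY^{2m}$ is at most
$$(1+4m|I|\log T)(Cmt)^m\le(Ct)^{2m}.$$
Apply Hölder's and Markov's inequalities. ∎

Let $H$ be the linear form with $a_{p,j}=p^{-j\sigma}/j$. At $\omega_p=\tau\log p$ we have $H(h)=V(h)$. In §3 and §5, $\langle\cdot\rangle$ refers to the Gibbs measure of $H$.

## 3. Transfer between the two laws

**Proposition 2.** *For fixed $n$, we have $\mathbb E_\tau\langle\Psi\rangle-\mathbb E\langle\Psi\rangle\to0$ uniformly over measurable $\Psi:I^n\to[-1,1]$.*

The idea is that $1/S\ge2P-P^2S$ for all $S>0$ and all real $P$, with gap $(1-PS)^2/S$. So it suffices to approximate the reciprocal of the partition function under Haar measure alone.

Turning an $L^2$ approximation into a one-sided bound by squaring is in the spirit of Bazzi [B] and Razborov [R]. Smoothing before a Taylor expansion is used in [DKN]. A one-variable approximation of an inverse mass appears in [O2, §4.4].

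*Proof.* By linearity we may assume $0\le\Psi\le1$. For $x=(h_1,\dots,h_n)$ put $Y_x=\beta\sum_lH(h_l)$, which is a linear form. With $\nu=\mu^{\otimes n}$,
$$\langle\Psi\rangle=\frac1S\int\Psi(x)e^{Y_x}\,d\nu(x),\qquad S=\int e^{Y_x}\,d\nu(x).$$

**Step 1. Approximating $1/S$.** Let $f=1/S$. For a multi-index $a=(a_p)$, put $|a|=\sum a_p$ and $w(a)=\prod_{p:\,a_p>0}p^{-1/2}$. We claim that
$$|\partial^af|\le C^{|a|}\,|a|!\,w(a)\,f.\tag{5}$$

Fix $\omega$. Since $e^{1/4}<\sqrt2$, the analytic function
$$z\mapsto\exp\big(Y_{x,p}(\omega_p+z)-Y_{x,p}(\omega_p)\big)$$
is $1+O(p^{-1/2})$ on the disc $|z|\le\frac14$. It equals $1$ at $0$. By Cauchy's estimate, its $j$th Taylor coefficient has modulus at most $C^jp^{-1/2}$ for $j\ge1$. Multiply over $p$, and average over $x$ with respect to the probability measure $e^{Y_x}d\nu/S$. This gives
$$\frac{S(\omega+z)}{S(\omega)}=1+\sum_{a\ne0}c_az^a,\qquad |c_a|\le C^{|a|}w(a).$$

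Invert this by the geometric series. The coefficient of $z^a$ in the inverse is $\partial^af/(a!\,f)$. It is a sum of terms $\pm c_{a^1}\cdots c_{a^j}$, one for each ordered decomposition $a=a^1+\dots+a^j$ into nonzero multi-indices. Each term has modulus at most $C^{|a|}w(a)$. Every decomposition arises by cutting a word with $a_p$ copies of each letter $p$ into consecutive pieces. So there are at most $2^{|a|}|a|!/a!$ terms, which proves (5).

Take $m=\lceil t\rceil$. Parseval's identity and (5) give
$$\sum_k|k|^{2m}|\widehat f(k)|^2=\sum_{p_1,\dots,p_m}\mathbb E(\partial_{p_1}\cdots\partial_{p_m}f)^2\le(Cm)^{2m}\Big(m+\sum_{p\le X}\frac1p\Big)^m\mathbb Ef^2\le(Ct^3)^m.$$
For the first inequality, sum over $p_m,\dots,p_1$ in turn. Each $p_j$ either repeats one of fewer than $m$ earlier primes, or is new and carries the weight $1/p_j$. The second inequality uses $\mathbb Ef^2\le\int\mathbb Ee^{-2Y_x}d\nu\le e^{Ct}$, by Jensen's inequality.

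Let $P=\sum_{|k|^2\le D}\widehat f(k)e^{ik\cdot\omega}$. It is real, and it has length at most $X^D$ because $\sum|k_p|\le|k|^2$. We have shown that
$$\mathbb E(f-P)^2\le(Ct^3/D)^m,\quad\text{which is negligible.}\tag{6}$$
By (T6), and then (2) applied to $P^4$,
$$\|P\|_4\ll3^{D/2}e^{Ct}\ll2^D\qquad\text{under both laws.}\tag{7}$$

**Step 2. Capping the exponential.** By Lemma 1, fix $A$ so that $\max_xY_x\le At$ with probability $1-o(1)$ under both laws. Let $G$ be a centred Gaussian variable of variance $v=Bt$, where the constant $B$ is chosen below. Put $M=At+2v$ and
$$g(y)=\mathbb E_G\big[e^{y+G-v/2}\,\mathbf 1_{\{y+G\le M\}}\big]=e^y\,\mathbb P(G\le M-v-y).$$
Then $0<g(y)\le\min(e^y,e^M)$. For $y\le At$ we have $g(y)/e^y\ge\mathbb P(G\le v)\to1$. Define
$$\widetilde S=\int g(Y_x)\,d\nu,\qquad \widetilde N=\int\Psi(x)g(Y_x)\,d\nu,\qquad R=\widetilde N/\widetilde S.$$
The variables $R$, $\langle\Psi\rangle$ and $\widetilde S/S$ lie in $[0,1]$. Therefore, under both laws and uniformly in $\Psi$,
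$$\|R-\langle\Psi\rangle\|_1\to0,\qquad\|1-\widetilde S/S\|_2\to0.\tag{8}$$

The function $g$ is the convolution of the density of $G$ with a function bounded by $e^M$. Differentiate the density $D$ times. The $D$th Hermite polynomial has Gaussian $L^2$ norm $\sqrt{D!}$, so $|g^{(D)}|\le e^M\sqrt{D!/v^D}$.

Let $g^*$ be the Taylor polynomial of $g$ at $0$ of degree $D-1$. By (4), under both laws,
$$\|g(Y_x)-g^*(Y_x)\|_4\le\frac{e^M\|Y_x\|_{4D}^D}{\sqrt{D!\,v^D}}\le e^M(C/B)^{D/2}\le e^M8^{-D}.\tag{9}$$
Here $C$ does not depend on $B$, and we fix $B$ large enough for the last inequality. Note that $M=O(t)=o(D)$.

Let $\Xi$ be either $Pg(Y_x)$ or $P^2g(Y_x)g(Y_{x'})$. Let $\Xi^*$ be the same expression with $g^*$ in place of $g$. Hölder's inequality, (7) and (9) give
$$\|\Xi-\Xi^*\|_1\ll4^De^{2M}8^{-D}\to0$$
under both laws. The polynomial $\Xi^*$ is short, and $\mathbb E|\Xi^*|\le e^{O(D)}=T^{o(1)}$. So (2) gives $\mathbb E_\tau\Xi-\mathbb E\Xi\to0$, uniformly in $x,x'$. Integrating against $\Psi(x)\,d\nu(x)\,d\nu(x')$, we obtain
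$$\mathbb E_\tau\big[2P\widetilde N-P^2\widetilde N\widetilde S\big]=\mathbb E\big[2P\widetilde N-P^2\widetilde N\widetilde S\big]+o(1).\tag{10}$$

**Step 3. The one-sided bound.** Since $2P\widetilde N-P^2\widetilde N\widetilde S=R-R(1-P\widetilde S)^2$ and $0\le R\le1$, (10) implies
$$\mathbb E_\tau R\ge\mathbb ER-\mathbb E(1-P\widetilde S)^2-o(1).$$
Under Haar measure, (6) and (8) give
$$\|1-P\widetilde S\|_2\le\|1-\widetilde S/S\|_2+e^M\|f-P\|_2\to0.$$
Using (8) again, $\mathbb E_\tau\langle\Psi\rangle\ge\mathbb E\langle\Psi\rangle-o(1)$ uniformly in $\Psi$. Applying this to $1-\Psi$ gives the reverse inequality. ∎

## 4. The zeta field and the overlaps

The next lemma uses a truncated exponential, as in Radziwiłł and Soundararajan's proof of Selberg's central limit theorem [RS].

**Lemma 3.** *The probability $\mathbb P_\tau(\sup_I|U-V|>e^{-t})$ is negligible. Moreover, $\mathbb E_\tau(U(h)-V(h))^2\ll e^{-2t}$ uniformly in $h\in I$.*

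*Proof.* Let $E=\sum_{j\le D}Q^j/j!$. This Dirichlet polynomial is supported on integers $r\le X^D\le T$. As formal Dirichlet series, $\zeta=\sum_j(\log\zeta)^j/j!$. The coefficients of $\log\zeta$ are nonnegative, and $Q$ is its truncation at $X$. Hence the $r$th coefficient of $E$ lies in $[0,1]$. It equals $1$ if $r\le X$ and $\Omega(r)\le D$, where $\Omega$ counts prime factors with multiplicity.

Write $z=\sigma+i\tau+ih$. By (T1),
$$\zeta(z)-E(z)=\Delta(z)+O(T^{-1/2}),\qquad\Delta(z)=\sum_{r\le T}c_rr^{-z},$$
where $0\le c_r\le1$, and $c_r=0$ unless $r>X$ or $\Omega(r)>D$. Thus
$$\sum_r\frac{c_r^2}{r^{2\sigma}}\le X^{-2\eta}\sum_{r\le T}\frac1r+\Big(\frac23\Big)^D\sum_{r\le T}\frac{(3/2)^{\Omega(r)}}r\ll\Big(X^{-2\eta}+\Big(\frac23\Big)^D\Big)(\log T)^{3/2}.$$
This is negligible by (H). Apply (1) to $|\Delta|^2$, and (T2) to $\Delta$ and $\Delta'$. This loses a factor $O(1+|I|\log T)$, so $\mathbb E_\tau\max_I|\zeta-E|^2$ is negligible.

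Fix $B$. By Lemma 1 for $\operatorname{Re}Q$ and $\operatorname{Im}Q$, there is an $A$ such that $\max_I|Q|\le At$ outside an event of probability $O(e^{-Bt})$. When this bound holds, $|e^{Q}|\ge e^{-At}$, and $|E-e^Q|\le e^{At}(At)^D/D!$ is negligible. By Markov's inequality, $\max_I|\zeta e^{-Q}-1|\le e^{-2t}$ outside an event of probability $O(e^{-Bt})$. This proves the first claim.

By (T3), the function $y\mapsto\log|\zeta(\sigma+iy)|$ has $L^4$ norm $O(\log T)$ on every unit interval in $[T/2,3T]$. With (4), this gives $\mathbb E_\tau(U(h)-V(h))^4\ll e^{4t}$. Cauchy–Schwarz on the exceptional event proves the second claim. ∎

For $q_0\le a\le1$, let $H_{[a]}=\sum_{\log p\le e^{at}}H_p$. In particular $H_{[1]}=H$.

**Lemma 4.** *Uniformly for $a,a'\in[q_0,1]$ and $h,h'\in I$,*
$$\mathbb E\,H_{[a]}(h)H_{[a']}(h')=\tfrac t2\min\big(a,a',q(h,h')\big)+O(\kappa).$$

*Proof.* Assume $a\le a'$, and put $\delta=e^{-at}$ and $y=h-h'$. By orthogonality, the left side is
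$$\frac12\sum_{p\le e^{1/\delta}}\frac{\cos(y\log p)}{p}\,p^{-2\eta}\mathbf 1_{\{p\le X\}}+O(1).$$
Replacing $p^{-2\eta}\mathbf 1_{\{p\le X\}}$ by $1$ costs at most
$$\sum_{p\le e^{1/\eta}}\frac{2\eta\log p}p+\sum_{e^{1/\eta}<p\le T}\frac1p\ll\kappa.$$
By Mertens' estimates, $\sum_{p\le e^{1/\delta}}(1-p^{-\delta})/p$ and $\sum_{p>e^{1/\delta}}p^{-1-\delta}$ are bounded. So the Euler product and (T4) give
$$\sum_{p\le e^{1/\delta}}\frac{\cos(y\log p)}p=\log|\zeta(1+\delta+iy)|+O(1)=\min\Big(at,\log_+\frac1{|y|}\Big)+O(\log t).$$
Since $|y|\le2e^{\theta t}$, the last minimum is $t\min(a,q(h,h'))+O(1)$. ∎

**Proof of (d).** By (2) and Lemma 4, $\mathbb E_\tau V(h)V(h')=\frac t2q(h,h')+O(\kappa)$. By Lemma 3 and Cauchy–Schwarz, the same holds for $U$. Hence $\rho=q+O(\kappa/t)$ for both fields. The triangle inequality gives
$$q(h_1,h_2)\ge\min\big(q(h_1,h_3),q(h_2,h_3)\big)-(\log2)/t,\tag{11}$$
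and the inequality for $\rho$ follows. Finally, outside the exceptional event of Lemma 3, the ratio of the two Gibbs densities is uniformly $1+O(e^{-t})$. This proves the total variation statement. ∎

## 5. The Haar model

We first rescale so that all values of $\theta$ can be treated together. Put
$$L=(1-q_0)t,\qquad u=\frac{q-q_0}{1-q_0}\in[0,1],\qquad W_s(h)=H_{[q_0+(1-q_0)s]}(h)-H_{[q_0]}(0)\quad(0\le s\le1).$$
The field $W=W_1$ differs from $H$ by a term independent of $h$, so it has the same Gibbs measure. Lemma 4 gives, uniformly,
$$\mathbb E\,W_s(h)W_{s'}(h')=\tfrac L2\min\big(s,s',u(h,h')\big)+o(L).\tag{12}$$
Also $\beta_c^2L/4=(1+\theta)t$, and
$$|I|\log T=2e^{\beta_c^2L/4},\qquad\mu\{h':u(h,h')\ge s\}\le e^{-s\beta_c^2L/4}.\tag{13}$$
Indeed, for $s>0$ the set in (13) has $\mu$-measure at most $e^{-(\theta+q_0)t-sL}$, and $\theta+q_0\ge s(\theta+q_0)$.

Let $Z_\beta=\int e^{\beta W}d\mu$ and $b=\min(\beta,\beta_c)=\alpha\beta$.

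**Lemma 5.** *We have*
$$\mathbb E\max_IW\le\frac{\beta_c}2L+o(L),\qquad \mathbb E\log Z_\beta\ge\Big(\frac{\beta b}2-\frac{b^2}4\Big)L-o(L).$$

*Proof.* By (3) and (12), for every fixed $\beta$,
$$\mathbb E\log Z_\beta\le\log\mathbb EZ_\beta=\beta^2L/4+o(L).\tag{14}$$
By (1), $e^{\beta_c\max W}\le Z_{\beta_c}(1+\beta_c|I|\max|H'|)$. By Lemma 1, $\mathbb E\max|H'|\ll t\log T$. Taking logarithms and using Jensen's inequality, (13) and (14), we get $\beta_c\,\mathbb E\max W\le\beta_c^2L/2+o(L)$. This is the first claim.

For the second, suppose first that $\beta<\beta_c$, and write $Z=Z_\beta$. We bound a moment of order slightly above one, as is classical for multiplicative cascades [KP]. Choose $a\in(0,1)$ with $(1+a)\beta^2\le\beta_c^2$. For fixed $h$, split $I$ into the $O(L)$ shells
$$I_s=\{h':s\le u(h,h')<s+1/L\},\qquad s\in L^{-1}\mathbb Z\cap[0,1].$$
Put $Y=W(h)+aW_s(h)$ and $J(h')=W(h')-W_s(h)$. For $h'\in I_s$, (12) gives, up to errors $o(L)$,
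$$\mathbb EY^2=\tfrac L2\big(1+(2a+a^2)s\big),\qquad\mathbb EJ(h')^2=\tfrac L2(1-s),\qquad\mathbb E\,YJ(h')=0.$$
Hölder's inequality, (3) and (13) now give
$$\begin{aligned}
\mathbb E\Big[e^{\beta W(h)}\Big(\int_{I_s}e^{\beta W}d\mu\Big)^a\Big]
&=\mathbb E\Big[e^{\beta Y}\Big(\int_{I_s}e^{\beta J}d\mu\Big)^a\Big]\\
&\le\big(\mathbb Ee^{\beta Y}\big)^{1-a}\Big(\int_{I_s}\mathbb Ee^{\beta(Y+J)}d\mu\Big)^a\\
&\le\exp\Big(\tfrac L4\big[\beta^2(1+a)(1+as)-as\beta_c^2\big]+o(L)\Big)\\
&\le e^{(1+a)\beta^2L/4+o(L)}.
\end{aligned}$$
Sum over the shells, using subadditivity of $x\mapsto x^a$, and integrate over $h$. This yields $\mathbb EZ^{1+a}\le e^{(1+a)\beta^2L/4+o(L)}$.

The function $\Lambda(x)=\log\mathbb EZ^x$ is convex, and $\Lambda(1)=\beta^2L/4+o(L)$. So for fixed $x\in(0,1)$,
$$\Lambda(x)\ge\Lambda(1)-\frac{1-x}a\big(\Lambda(1+a)-\Lambda(1)\big)\ge x\beta^2L/4-o(L).$$
Changing $\omega_p$ changes $\log Z$ by $O(p^{-1/2})$, so (T5) gives $\Lambda(x)\le x\,\mathbb E\log Z+Cx^2L$. Divide by $xL$, let $T\to\infty$, and then let $x\downarrow0$. With (14), this proves $L^{-1}\mathbb E\log Z_\beta\to\beta^2/4$ for $\beta<\beta_c$.

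Finally, $\mathbb E\log Z_\beta$ is convex in $\beta$. For $\beta\ge\beta_c$ it lies above the line through its values at any $0<\beta_1<\beta_2<\beta_c$. Let $T\to\infty$ and then $\beta_1,\beta_2\uparrow\beta_c$. We obtain
$$\liminf L^{-1}\mathbb E\log Z_\beta\ge\beta_c^2/4+(\beta-\beta_c)\beta_c/2,$$
as required. ∎

These two bounds force the field at a Gibbs sample to grow linearly across the scales.

**Lemma 6.** *For fixed $s\in[0,1]$, we have $\mathbb E\langle|W_s(h_1)-bsL/2|\rangle=o(L)$.*

*Proof.* Let $\xi=W_s-bsL/2$, and fix $\delta>0$. By (3) and (12), uniformly in $h$,
$$\mathbb Ee^{bW(h)\pm\delta\xi(h)}=e^{(b^2+\delta^2s)L/4+o(L)}.$$
Jensen's inequality gives
$$\delta\langle|\xi|\rangle\le\log\langle e^{\delta|\xi|}\rangle\le(\beta-b)\max_IW-\log Z_\beta+\log\int e^{bW}\big(e^{\delta\xi}+e^{-\delta\xi}\big)d\mu.$$
Take expectations, apply Jensen's inequality to the last term, and use Lemma 5. Since either $b=\beta$ or $b=\beta_c$,
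$$\frac\delta L\,\mathbb E\langle|\xi|\rangle\le\frac{(\beta-b)b}2-\Big(\frac{\beta b}2-\frac{b^2}4\Big)+\frac{b^2+\delta^2s}4+o(1)=\frac{\delta^2s}4+o(1).$$
Divide by $\delta$, let $T\to\infty$, and then let $\delta\downarrow0$. ∎

We now integrate by parts one prime at a time, as in [AT, O0, O1]. This follows the argument of Ghirlanda and Guerra [GG], with the truncated fields used by Bovier and Kurkova [BK]. Write $u_{ij}=u(h_i,h_j)$.

**Proposition 7.** *For fixed $s\in[0,1]$ and $1\le i\le n$, uniformly over measurable $\Psi:I^n\to[-1,1]$,*
$$n\,\mathbb E\langle\Psi\,(s\wedge u_{i,n+1})\rangle=(1-\alpha)s\,\mathbb E\langle\Psi\rangle+\sum_{l\le n,\ l\ne i}\mathbb E\langle\Psi\,(s\wedge u_{il})\rangle+o(1).\tag{15}$$

*Proof.* Fix $p$. Let $w_s$ and $w$ be the contributions of $p$ to $W_s$ and $W$. They are centred, are $O(p^{-1/2})$, and involve only the phase $\omega_p$. Put $c_p(h,h')=\mathbb E\,w_s(h)w(h')=O(1/p)$.

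Let $\langle\cdot\rangle_p$ be the Gibbs average of $W-w$, which does not involve $\omega_p$. The density of $n$ samples under $\langle\cdot\rangle$ with respect to $\langle\cdot\rangle_p$ is
$$\frac{e^{\beta\sum_{l\le n}w(h_l)}}{\langle e^{\beta w}\rangle_p^n}=1+\beta\sum_{l\le n}w(h_l)-n\beta\langle w\rangle_p+O(1/p).$$
Multiply by $\Psi\,w_s(h_i)$ and average, integrating over $\omega_p$ first. We get
$$\mathbb E\langle\Psi\,w_s(h_i)\rangle=\beta\,\mathbb E\Big\langle\Psi\Big(\sum_{l\le n}c_p(h_i,h_l)-n\,c_p(h_i,h_{n+1})\Big)\Big\rangle_p+O(p^{-3/2}).$$
Replacing $\langle\cdot\rangle_p$ by $\langle\cdot\rangle$ on the right costs another $O(p^{-3/2})$. Summing over $p$ and using (12),
$$\mathbb E\langle\Psi\,W_s(h_i)\rangle=\frac{\beta L}2\,\mathbb E\Big\langle\Psi\Big(\sum_{l\le n}(s\wedge u_{il})-n\,(s\wedge u_{i,n+1})\Big)\Big\rangle+o(L).$$
By Lemma 6, the left side is $\frac{\beta L}2\alpha s\,\mathbb E\langle\Psi\rangle+o(L)$. Since $u_{ii}=1$, this rearranges to (15). ∎

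## 6. Proof of (a), (b) and (c)

Each term of (15) is the average of a bounded deterministic function of at most $n+1$ samples. By Proposition 2, (15) therefore holds for the Euler field with $\mathbb E_\tau$ in place of $\mathbb E$. By (d), it also holds for the zeta field. Fix either field, and write $\Pr$ for probability under $\mathbb E_\tau\langle\cdot\rangle$. By (d),
$$\rho=q_0+(1-q_0)u+o(1)\quad\text{uniformly.}\tag{16}$$

**(a)** Taking $n=1$ and $\Psi=1$ in (15) gives $\mathbb E_\tau\langle s\wedge u_{12}\rangle\to(1-\alpha)s$. Use this with $s=1$ and $s=\frac12$. Since $\min(u,1-u)=2(\frac12\wedge u)-u$, we obtain
$$\mathbb E_\tau\langle u_{12}\rangle\to1-\alpha,\qquad\mathbb E_\tau\langle\min(u_{12},1-u_{12})\rangle\to0.\tag{17}$$
So the law of $u_{12}$ tends to $\alpha\delta_0+(1-\alpha)\delta_1$, and (16) gives (a).

**(b)** By (17), the case $s=1$ of (15) is (b) with $u$ in place of $\rho$. That identity is linear in the overlap and holds exactly for a constant overlap. So (16) gives (b).

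**(c)** Write $i\sim j$ if $u_{ij}>\frac12$. By (17), $u_{ij}-\mathbf 1_{\{i\sim j\}}\to0$ in mean. Together with (11), this shows that $\sim$ is an equivalence relation on $\{1,\dots,n+1\}$ with probability $1-o(1)$.

Let $\pi$ be a partition of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_r$. Let $E_\pi$ be the event that $\sim$ induces $\pi$. Apply (15) with $s=1$, $\Psi=\mathbf 1_{E_\pi}$, and $i$ in the $j$th block:
$$\Pr(E_\pi,\ n+1\sim i)=\frac{n_j-\alpha}n\Pr(E_\pi)+o(1).$$
The remaining probability, that $E_\pi$ occurs and $n+1$ starts a new block, is $\frac{r\alpha}n\Pr(E_\pi)+o(1)$. By induction on $n$,
$$\Pr(E_\pi)\to\frac{\alpha^{r-1}(r-1)!}{(n-1)!}\prod_{j=1}^r\prod_{l=1}^{n_j-1}(l-\alpha).\tag{18}$$

For $\alpha=1$, this is the point mass at the partition into singletons. For $\alpha<1$, it is the classical formula for the law of $\Pi_\alpha$ [P, Chapters 3–4], which can be checked as follows. With $\Sigma=\sum_lw_l$, we have
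$$\Sigma^{-n}=\frac1{(n-1)!}\int_0^\infty x^{n-1}e^{-x\Sigma}\,dx,\qquad \mathbb Ee^{-x\Sigma}=e^{-\Gamma(1-\alpha)x^\alpha}.$$
The Mecke formula then gives
$$\mathbb P(\Pi_\alpha=\pi)=\frac1{(n-1)!}\int_0^\infty x^{n-1}e^{-\Gamma(1-\alpha)x^\alpha}\prod_{j=1}^r\big(\alpha\,\Gamma(n_j-\alpha)\,x^{\alpha-n_j}\big)\,dx,$$
which equals the right side of (18). With (16) and (17), this proves (c) and completes the proof of the Theorem. ∎

## References

[AT] L.-P. Arguin and W. Tai, *Is the Riemann zeta function in a short interval a 1-RSB spin glass?*, arXiv:1706.08462.

[B] L. Bazzi, *Polylogarithmic independence can fool DNF formulas*, SIAM J. Comput. 38 (2009), 2220–2272.

[BK] A. Bovier and I. Kurkova, *Derrida's generalised random energy models 1, 2*, Ann. Inst. H. Poincaré Probab. Statist. 40 (2004).

[DKN] I. Diakonikolas, D. Kane and J. Nelson, *Bounded independence fools degree-2 threshold functions*, arXiv:0911.3389.

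[GG] S. Ghirlanda and F. Guerra, *General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity*, J. Phys. A 31 (1998).

[KP] J.-P. Kahane and J. Peyrière, *Sur certaines martingales de Benoit Mandelbrot*, Adv. Math. 22 (1976).

[M] C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics 1989, Cambridge University Press.

[MV] H. L. Montgomery and R. C. Vaughan, *Hilbert's inequality*, J. London Math. Soc. (2) 8 (1974), 73–82.

[O0] F. Ouimet, *Poisson–Dirichlet statistics for the extremes of a randomized Riemann zeta function*, Electron. Commun. Probab. 23 (2018).

[O1] F. Ouimet, *Overlap distributions under the Gibbs measure of a Haar model of $\log|\zeta|$ on and near the critical line*, arXiv:2610.14901.

[O2] F. Ouimet, *Poisson–Dirichlet statistics for the log-modulus of the Riemann zeta function on expanding intervals near the critical line*, arXiv:2610.22821.

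[O3] F. Ouimet, *Convergence in law of the maximum of the Riemann zeta function on expanding intervals near the critical line*, arXiv:2611.01905.

[P] J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Math. 1875, Springer, 2006.

[R] A. Razborov, *A simple proof of Bazzi's theorem*, ACM Trans. Comput. Theory 1 (2009).

[RS] M. Radziwiłł and K. Soundararajan, *Selberg's central limit theorem for $\log|\zeta(1/2+it)|$*, Enseign. Math. 63 (2017).

[T] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

[W] F. B. Weissler, *Logarithmic Sobolev inequalities and hypercontractive estimates on the circle*, J. Funct. Anal. 37 (1980), 218–234.
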